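\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Aa}{\mathfrak{A}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Set-up}
\newtheorem{nota}[thm]{Notation}
\newtheorem{cons}[thm]{Construction}

\begin{document}

\title[Algebraically integrable foliations on lc varieties]{Minimal model program and adjoint abundance for algebraically integrable foliations on log canonical varieties}
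\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By restricting pluricanonical forms to the diagonal of a fiber power, we deduce from log abundance that every lc algebraically integrable adjoint foliated structure with rational coefficients and parameter $t<1$ has a good minimal model or a Mori fiber space. As a consequence, we obtain the base-point-freeness theorem, the contraction theorem, flips, and minimal models for lc algebraically integrable foliations on log canonical varieties. We also show that the ambient variety cannot be arbitrary: there is an lc algebraically integrable foliation on a normal projective fourfold whose only negative extremal ray cannot be contracted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
All varieties are defined over $\mathbb C$. Pairs and foliated structures are projective, and their coefficients are rational.

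\medskip

\noindent\textbf{Minimal model program for foliations.} Let $\Ff$ be a log canonical (lc) foliation on a normal projective variety $X$. One would like to simplify $\Ff$ by a sequence of $K_{\Ff}$-negative contractions and flips. This minimal model program (MMP) was first carried out on surfaces \cite{McQ08,Bru15} and on threefolds \cite{CS20,CS21}. When $\Ff$ is algebraically integrable, the cone theorem holds in every dimension with no hypothesis on $X$ \cite{ACSS21,CHLX23}. The contraction theorem and the existence of flips were proved in \cite{LMX24} when $X$ is potentially klt. The same hypothesis appears in a recent theorem of J. Liu on minimal models of foliations of arbitrary rank (see the account in \cite[Section 1]{Tra26}).

This hypothesis leaves out a basic case. For $\Ff=T_X$, the foliation is lc exactly when $X$ is lc, and the MMP exists in that generality \cite{Fuj11,Bir12,HX13}. In general an lc foliation can live on a variety that is not even lc. We may therefore ask on which varieties the foliated MMP exists. Our first result shows that log canonical singularities are allowed. We call $X$ \emph{potentially lc} if $(X,\Delta)$ is lc for some $\Delta\geq 0$.

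\begin{thm}\label{thm: main foliation}
The MMP holds for lc algebraically integrable foliations on potentially lc varieties. More precisely, let $(X,\Ff,B)$ be an lc algebraically integrable foliated triple such that $X$ is potentially lc, and let $A$ be an ample $\Qq$-divisor.
\begin{enumerate}
\item The section ring of $K_{\Ff}+B+A$ is finitely generated. If $K_{\Ff}+B+A$ is nef, then it is semi-ample.
\item Every $(K_{\Ff}+B)$-negative extremal ray can be contracted. If the contraction is birational, then the corresponding step of the MMP exists, and its output is again an lc foliated triple on a potentially lc variety.
\item There is a $(K_{\Ff}+B)$-MMP which terminates with a minimal model or a Mori fiber space.
\end{enumerate}
\end{thm}

Our second result shows that, unlike the cone theorem, these statements need a hypothesis on $X$.

\begin{thm}\label{thm: main example}
The MMP fails for lc algebraically integrable foliations on arbitrary normal varieties. More precisely, there is an lc algebraically integrable foliation $\Ff$ of rank $3$ on a normal projective fourfold $X$ such that:
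\begin{enumerate}
\item $K_{\Ff}+A$ is nef and big but not semi-ample for some ample $\Qq$-divisor $A$. In particular, its section ring is not finitely generated.
\item There is exactly one $K_{\Ff}$-negative extremal ray $R$, and no morphism from $X$ to a projective variety contracts exactly the curves in $R$.
\end{enumerate}
\end{thm}

We do not address whether such an example can be $\Qq$-factorial.

\medskip

\noindent\textbf{Abundance for adjoint foliated structures.} The minimal models in Theorem \ref{thm: main foliation} need not be good. For instance, let $C$ be a curve of genus at least $2$, let $\Ff$ be induced by a projection $C\times C\to C$, and let $B$ be the diagonal. Then $K_{\Ff}+B$ is nef and big but not semi-ample \cite{Kee99}. Better behavior is expected from the divisors
$$K_{\Aa}=tK_{\Ff}+(1-t)K_X+B,\qquad 0\leq t<1,$$
attached to \emph{adjoint foliated structures} $\Aa=(X,\Ff,B,t)$. In the algebraically integrable case, their MMP was developed on klt varieties in \cite{CHLMSSX24,CHLMSSX25}, including finite generation for klt structures of general type. Liu and Xu \cite{LX25} deduced abundance for klt structures from the classical abundance conjecture. Log abundance and the existence of minimal models for lc pairs have now been established in the preprints \cite{OAI26a,OAI26b}. Using them, we settle the log canonical case.

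\begin{thm}\label{thm: main afs}
Abundance and the MMP hold for lc algebraically integrable adjoint foliated structures with $t<1$. More precisely, let $\Aa=(X,\Ff,B,t)$ be such a structure.
\begin{enumerate}
\item The section ring of $K_{\Aa}$ is finitely generated. If $K_{\Aa}$ is nef, then it is semi-ample.
\item Every $K_{\Aa}$-negative extremal ray can be contracted. If the contraction is birational, then the corresponding step of the MMP exists.
\item There is a $K_{\Aa}$-MMP which terminates with a good minimal model or a Mori fiber space.
\end{enumerate}
\end{thm}

No hypothesis on $X$ is needed here. In fact, these divisors come from usual pairs whenever they are nef.

\begin{thm}\label{thm: main pair}
Let $\Aa$ be as in Theorem \ref{thm: main afs}, and let $A$ be a semi-ample $\Qq$-divisor, possibly zero, such that $K_{\Aa}+A$ is nef. Then there are an lc pair $(X,\Delta)$ and a rational number $c>0$ such that
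$$K_X+\Delta\sim_{\Qq}c(K_{\Aa}+A).$$
In particular, the ambient variety of every such $\Aa$ is potentially lc.
\end{thm}

Let us describe the proof of Theorem \ref{thm: main afs}. It is natural to regard a multiple of $K_{\Aa}$ as the canonical class of a generalized pair whose nef part comes from $K_{\Ff}$. By the example above this nef part need not be semi-ample, and near lc centers we have no room to perturb it. We work with fiber powers instead. Suppose that $\Ff$ is induced by a smooth fibration $Y\to Z$, and let $V$ be its $m$-th fiber power, with projections $p_i$. Then
$$K_V=\sum_{i=1}^m p_i^*\Big(\big(1-\tfrac1m\big)K_{\Ff}+\tfrac1mK_Y\Big).$$
So for $t=1-\frac1m$, the adjoint ring is finite over the restriction of the canonical ring of $V$ to the diagonal. In general, non-reduced fibers produce boundary components on $V$ with negative coefficients. They meet the diagonal only in codimension at least two, so we may discard them. For other values of $t$, we choose $s=1-\frac1m>t$ and use a member of the linear system at parameter $s$ as a boundary. Weak positivity shows that the resulting pair is lc.

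The use of fiber powers for weak positivity is due to Viehweg \cite{Vie83}, and we follow the version of Popa and Schnell \cite{PS14}. Related positivity and comparison results for foliations are in \cite{ACSS21,CLMSX25}. To reach Theorem \ref{thm: main foliation}, we move from $t=1$ to $t<1$ and absorb the difference in an ample divisor, as in \cite{CHLMSSX25,CLW25}. Theorem \ref{thm: main example} is independent of \cite{OAI26a,OAI26b}. It is built around a ruled surface whose negative section has no projective contraction, a phenomenon going back to Grauert \cite{Gra62}.

\section{Preliminaries}

Our terminology for pairs follows \cite{KM98}. For foliations and adjoint foliated structures it follows \cite{ACSS21,CHLMSSX24}. We do not assume that varieties are $\Qq$-factorial.

\subsection{Notation}

\begin{nota}
A \emph{valuation} is always of the form $v=\ord_E$ for a prime divisor $E$ over the given variety. If $D$ is $\Rr$-Cartier, then $v(D)$ is the coefficient of $E$ in the pullback of $D$. For a non-empty linear system $|D|$, we let $v(|D|)$ be the minimum of $v$ on its members. The coefficientwise minimum of two divisors is $D\wedge D'$.

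For a $\Qq$-Cartier $\Qq$-divisor $D$ we put $R(D):=\bigoplus_k H^0(kD)$, where $k$ runs over the non-negative multiples of a sufficiently divisible integer. Finite generation does not depend on this integer. A \emph{general member} of a semi-ample $\Qq$-divisor $M$ is $\frac1kM'$, where $k$ is sufficiently divisible and $M'\in|kM|$ is general. Adding a general member to the boundary of an lc pair gives an lc pair.
\end{nota}

\subsection{Adjoint foliated structures}

\begin{defn}
A \emph{foliation} on a normal variety $X$ is a saturated subsheaf $\Ff\subset T_X$ closed under the Lie bracket. We let $K_{\Ff}$ be a divisor with $\Oo_X(-K_{\Ff})\cong\det\Ff$. The foliation is \emph{algebraically integrable} if its general leaves are the fibers of a dominant rational map. For a prime divisor $E$ over $X$, we put $\epsilon(E)=0$ if $E$ is invariant under the induced foliation, and $\epsilon(E)=1$ otherwise.
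\end{defn}

\begin{defn}
An \emph{adjoint foliated structure} $\Aa=(X,\Ff,B,t)$ consists of a normal projective variety $X$, a foliation $\Ff$, a $\Qq$-divisor $B\geq0$, and a rational number $t\in[0,1]$, such that $K_{\Aa}:=tK_{\Ff}+(1-t)K_X+B$ is $\Qq$-Cartier. For a birational morphism $h:Y\to X$, write
$$tK_{\Ff_Y}+(1-t)K_Y+B_Y=h^*K_{\Aa},\qquad h_*B_Y=B.$$
We call $\Aa$ \emph{lc} if $\mult_EB_Y\leq t\epsilon(E)+1-t$ for all $h$ and all prime divisors $E$ on $Y$. When $t=1$ we call $(X,\Ff,B)$ a \emph{foliated triple}.
\end{defn}

\begin{thm}[Cone theorem, {\cite{ACSS21,CHLX23}, \cite[Theorem 1.3]{CHLMSSX24}}]\label{thm: cone}
Let $\Aa$ be an lc algebraically integrable adjoint foliated structure, and let $R$ be a $K_{\Aa}$-negative extremal ray. Then $R$ is spanned by a rational curve. Moreover, there is an ample $\Qq$-divisor $A$ such that $K_{\Aa}+A$ is nef and $(K_{\Aa}+A)^\perp\cap\overline{NE}(X)=R$.
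\end{thm}

\subsection{Birational maps in the MMP}

\begin{defn}
Let $D$ be an $\Rr$-Cartier $\Rr$-divisor on $X$, and let $\phi:X\dashrightarrow X'$ be a birational map of normal projective varieties which extracts no divisor. We call $\phi$ \emph{$D$-non-positive} if $\phi_*D$ is $\Rr$-Cartier and, on a common resolution with morphisms $p$ to $X$ and $q$ to $X'$, the $q$-exceptional divisor $p^*D-q^*\phi_*D$ is effective. If moreover $\phi_*D$ is nef, we call $\phi$ a \emph{weak lc model} of $D$.

Let $X\to T$ be the contraction of a $D$-negative extremal ray, with $T$ projective. If $\dim T<\dim X$, it is a \emph{Mori fiber space}. Otherwise, the corresponding \emph{step of the $D$-MMP} is $X\dashrightarrow X^+$, where $X^+\to T$ is small, possibly an isomorphism, and the transform of $D$ is ample over $T$. A sequence of steps ends with a \emph{minimal model} (resp. \emph{good minimal model}) if the last transform of $D$ is nef (resp. semi-ample).
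\end{defn}

We use the following results on lc pairs.

\begin{thm}\label{thm: lc pairs}
Let $(X,\Delta)$ be an lc pair of dimension $n$.
\begin{enumerate}
\item {\rm(\cite{Fuj11,Bir12,HX13}, see \cite[Section 4.9]{Fuj17})} Every $(K_X+\Delta)$-negative extremal ray $R$ is spanned by a curve $C$ with $(K_X+\Delta)\cdot C\geq-2n$, and has a contraction $X\to T$. Line bundles of degree zero on $R$ descend to $T$. If $X\to T$ is birational, then the step $X\dashrightarrow X^+$ exists and its output is lc.
\item {\rm(\cite{OAI26a})} If $K_X+\Delta$ is nef, then it is semi-ample.
\item {\rm(\cite{OAI26b} and \cite[Theorem 1.7]{HH20})} Some $(K_X+\Delta)$-MMP terminates with a minimal model or a Mori fiber space.
\item {\rm(\cite[Variant 1.6]{PS14})} Let $g:X\to Z$ be a morphism to a projective variety, and let $H_Z$ be very ample on $Z$. For sufficiently divisible $k$, the sheaf $g_*\Oo_X(k(K_X+\Delta))\otimes\Oo_Z(k(\dim Z+1)H_Z)$ is globally generated.
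\end{enumerate}
\end{thm}

In (1), every $\Qq$-Cartier $\Qq$-divisor $D$ is $\Qq$-linearly equivalent over $T$ to a multiple of $K_X+\Delta$. Hence its transform on $X^+$ is $\Qq$-Cartier. If $D\cdot R\leq0$ then the step is $D$-non-positive, and if $D\cdot R<0$ then it is a step of the $D$-MMP.

\subsection{Asymptotic vanishing orders}

For a pseudo-effective $\Rr$-Cartier $\Rr$-divisor $D$ on a normal projective variety $X$, let $\sigma_v(D)$ be Nakayama's asymptotic vanishing order along $v$, computed on a resolution. We write $\sigma_P$ when $v=\ord_P$. We put $N_\sigma(D):=\sum\sigma_P(D)P$, where $P$ runs over the prime divisors on $X$.

\begin{lem}\label{lem: sigma}
Let $D$ be as above.
\begin{enumerate}
\item The function $\sigma_v$ is non-negative, homogeneous, convex, and lower semi-continuous on the pseudo-effective cone. If $D\geq0$ then $\sigma_v(D)\leq v(D)$. If $D$ is a big $\Qq$-divisor then $\sigma_v(D)=\inf_k\frac1kv(|kD|)$.
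\item $D$ is nef if and only if $\sigma_v(D)=0$ for all $v$.
\item Let $\mu:X'\to X$ be birational, and let $E\geq0$ be $\mu$-exceptional and $\Rr$-Cartier. Then $\sigma_v(\mu^*D+E)=\sigma_v(D)+v(E)$.
\item Let $p:V\to X$ be surjective, and let $w$ be a valuation over $V$ which restricts to $v$. Then $\sigma_w(p^*D)\leq\sigma_v(D)$.
\item If $X$ is $\Qq$-factorial and $0\leq F\leq N_\sigma(D)$, then $D-F$ is pseudo-effective and $\sigma_v(D)=\sigma_v(D-F)+v(F)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1--3) see \cite[Chapter III]{Nak04}. Choose effective $\Rr$-Cartier $\Rr$-divisors $D_j$ whose classes tend to $D$ and such that $v(D_j)\to\sigma_v(D)$. Applying (1) to $p^*D_j$ gives (4). In (5), lower semi-continuity gives $D_j\geq(1-\epsilon_j)F$ with $\epsilon_j\to0$. Thus $D-F$ is pseudo-effective and $\sigma_v(D-F)\leq\sigma_v(D)-v(F)$. The reverse inequality follows from (1).
\end{proof}

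\begin{defn}
A $\Qq$-Cartier $\Qq$-divisor $D$ is \emph{good} if there is an integer $k>0$ such that $kD$ is Cartier, $|kD|\neq\emptyset$, and $v(|kD|)=k\sigma_v(D)$ for all valuations $v$.
\end{defn}

Any multiple of such a $k$ has the same property. So goodness is unaffected by $\Qq$-linear equivalence and by positive rational multiples.

\begin{lem}\label{lem: good}
\begin{enumerate}
\item If $D$ is good, then $R(D)$ is finitely generated. Moreover, $\mu^*D-N_\sigma(\mu^*D)$ is a semi-ample $\Qq$-divisor on every sufficiently high model $\mu:X'\to X$. If $D$ is good and nef, then it is semi-ample.
\item In Lemma \ref{lem: sigma}(3), with rational coefficients, $D$ is good if and only if $\mu^*D+E$ is good. In Lemma \ref{lem: sigma}(5), with rational coefficients, $D$ is good if $D-F$ is good.
\item If $(X,\Delta)$ is lc, $M$ is semi-ample, and $K_X+\Delta+M$ is pseudo-effective, then $K_X+\Delta+M$ is good.
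\end{enumerate}
\end{lem}
\begin{proof}
On a model which resolves $|kD|$, its fixed part is $kN_\sigma(\mu^*D)$. Every member of $|lk\mu^*D|$ contains $l$ times this fixed part. So $R(D)$ is the section ring of a semi-ample divisor, and (1) follows. Part (2) is immediate from Lemma \ref{lem: sigma}. For (3), add a general member of $M$ to $\Delta$, pass to a good minimal model by Theorem \ref{thm: lc pairs}(2)(3), and apply (2).
\end{proof}

\section{Fiber powers and adjoint divisors}

\subsection{Notation and set-up}

\begin{setup}\label{setup}
We fix the following data.
\begin{enumerate}
\item $f:(Y,\Sigma_Y)\to(Z,\Sigma_Z)$ is an equidimensional toroidal contraction of projective varieties, where $Y$ is $\Qq$-factorial and $(Z,\Sigma_Z)$ is log smooth. It induces a foliation $\Ff_Y$.
\item $\Sigma_Y=\Sigma^h+\Sigma^v$ is the decomposition into horizontal and vertical parts.
\item $B^h,B^v$ are $\Qq$-divisors with $0\leq B^h\leq\Sigma^h$ and $0\leq B^v\leq\Sigma^v$.
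\item $M$ is a semi-ample $\Qq$-divisor on $Y$.
\end{enumerate}
We put $\Omega:=K_Z+\Sigma_Z$ and $G:=\Sigma^v-B^v\geq0$. For rational $s\in[0,1]$ we define
$$L_s:=sK_{\Ff_Y}+(1-s)(K_Y+B^v)+B^h+M.$$
\end{setup}

The ramification divisor of $f$ is $f^*\Sigma_Z-\Sigma^v$. So we may take $K_{\Ff_Y}=K_Y+\Sigma^v-f^*\Omega$ (cf. \cite[Proposition 3.6]{ACSS21}), and then
\begin{equation}\label{eq: Ls}
L_s=L_1+(1-s)(f^*\Omega-G).
\end{equation}
A prime divisor on $Y$ is $\Ff_Y$-invariant if and only if it is vertical.

\begin{cons}[Higher models]\label{cons: higher}
Notation and conditions as in Set-up \ref{setup}. By \cite{AK00} (see \cite[Lemma 6.2.4]{CHLX23}), every birational model of $Y$ is dominated by some $Y'$ with the following properties. There is a morphism $f':(Y',\Sigma_{Y'})\to(Z',\Sigma_{Z'})$ as in Set-up \ref{setup}(1), there are compatible birational morphisms $\mu:Y'\to Y$ and $Z'\to Z$, and $\Sigma_{Y'}$ contains $\mu^{-1}_*\Sigma_Y$ and all $\mu$-exceptional divisors.

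Define $B'^h$ (resp. $B'^v$) as the strict transform of $B^h$ (resp. $B^v$) plus all horizontal (resp. vertical) exceptional prime divisors. Let $M':=\mu^*M$. We call these data a \emph{higher model}. The triple $(Y,\Ff_Y,B^h)$ is lc by \cite[Lemma 3.1]{ACSS21}, and the pair $(Y,B^h+B^v)$ is lc. Therefore
\begin{equation}\label{eq: higher}
L'_s=\mu^*L_s+E_s,\qquad\text{where $E_s\geq0$ is $\mu$-exceptional.}
\end{equation}
\end{cons}

\begin{cons}\label{cons: resolve}
Let $\Aa=(X,\Ff,B,t)$ be an lc algebraically integrable adjoint foliated structure, and let $A$ be a semi-ample $\Qq$-divisor. By the same references, there is a birational morphism $h:Y\to X$, dominating any given model, such that the induced foliation is given by some $f$ as in Set-up \ref{setup}(1), and $\Sigma_Y$ contains $\Supp h^{-1}_*B$ and all $h$-exceptional divisors. Since $\Aa$ is lc, we may choose $B^h,B^v$ as in Set-up \ref{setup}(3) with
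$$B^h+(1-t)B^v=h^{-1}_*B+\sum_{E\text{ exceptional}}(t\epsilon(E)+1-t)E.$$
With $M:=h^*A$, log canonicity gives
\begin{equation}\label{eq: resolve}
L_t=h^*(K_{\Aa}+A)+E_{\Aa},\qquad\text{where $E_{\Aa}\geq0$ is $h$-exceptional.}
\end{equation}
\end{cons}

\subsection{Construction of fiber powers}

\begin{cons}\label{cons: power}
Notation and conditions as in Set-up \ref{setup}. Fix $m\geq1$. Let $V$ be the normalization of the component of the $m$-fold product $Y\times_Z\dots\times_ZY$ which dominates $Z$. Let $p_i:V\to Y$ and $g:V\to Z$ be the projections. The fiber product is smooth at the generic point of the diagonal, and $Y$ is normal. So the diagonal lifts to a morphism $\delta:Y\to V$, which is a section of each $p_i$. We put
$$\Sigma_V:=\bigcup_ip_i^{-1}(\Sigma_Y),\qquad M_V:=\sum_ip_i^*M,$$
$$\Delta_1:=\Sigma_V-\sum_ip_i^*(\Sigma^h-B^h),\qquad\Delta_2:=\Delta_1-\frac1m\sum_ip_i^*G.$$
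\end{cons}

\begin{lem}\label{lem: power}
Notation and conditions as in Construction \ref{cons: power}.
\begin{enumerate}
\item $(V,\Delta_1)$ is an lc pair, and $K_V+\Delta_1+M_V\sim_{\Qq}g^*\Omega+\sum_ip_i^*L_1$.
\item $(V,\Delta_2)$ is sub-lc, and $K_V+\Delta_2+M_V\sim_{\Qq}\sum_ip_i^*L_{1-1/m}$.
\item Let $V^\circ$ be the largest open set on which $(V,\Sigma_V)$ is log smooth and $\Delta_2\geq0$. Then $\delta^{-1}(V^\circ)$ contains the generic point of every prime divisor on $Y$.
\end{enumerate}
\end{lem}
\begin{proof}
The morphism $f$ is log smooth, with relative log canonical divisor $K_{\Ff_Y}+\Sigma^h$. Its $m$-th fiber power in the category of fine and saturated log schemes is log smooth over $(Z,\Sigma_Z)$, hence toroidal \cite{Kat89}. This power is finite over the usual fiber product. Its dense open stratum is the fiber power of $Y\setminus\Sigma_Y$, which is irreducible. So it is $(V,\Sigma_V)$. Relative log differentials commute with base change, hence
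$$K_V+\Sigma_V\sim g^*\Omega+\sum_ip_i^*(K_{\Ff_Y}+\Sigma^h).$$
Together with \eqref{eq: Ls}, this gives both linear equivalences. The divisors $\Sigma_V-\Delta_j$ are effective and $\Qq$-Cartier, so both $(V,\Delta_j)$ are sub-lc.

Since $p_i$ is equidimensional, each component of $p_i^*\Sigma^h$ dominates a component of $\Sigma^h$, and so dominates $Z$. A general fiber of $g$ is a product. Thus $\sum_ip_i^*\Sigma^h$ is reduced, and $\Delta_1\geq0$. This proves (1) and (2).

For (3), let $y$ be a general closed point of a prime divisor $P\subset Y$. Suppose that $P$ is horizontal. Then $Y$ and $P$ are smooth over $Z$ at $y$, and $f(y)\notin\Sigma_Z$. Near $\delta(y)$, the pair $(V,\Sigma_V)$ is therefore log smooth and $\Delta_2=\sum_ip_i^*B^h$.

Suppose that $P$ is vertical. Then $f(P)$ is a divisor. In suitable analytic coordinates at $y$ and $f(y)$, we have $P=\{x=0\}$ and
$$f(x,y_2,\dots,y_n)=(x^l,y_2,\dots,y_{\dim Z}).$$
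Near the diagonal point, the fiber product is the product of $\{x_1^l=\dots=x_m^l\}$ with a manifold. Its normalization is a disjoint union of smooth branches, and $\delta(y)$ lies on the branch $x_1=\dots=x_m$. On this branch all the $p_i^*P$ equal one smooth divisor $Q$. If $P\subset\Sigma^v$, then near $\delta(y)$ we have $\Sigma_V=Q$ and
$$\Delta_2=(1-\mult_PG)Q=(\mult_PB^v)Q\geq0.$$
Otherwise $\Sigma_V=\Delta_2=0$ near $\delta(y)$.
\end{proof}

\subsection{Comparison of negative parts}

\begin{lem}\label{lem: positivity}
Notation and conditions as in Set-up \ref{setup}. Let $D_Z$ be a $\Qq$-divisor on $Z$ such that $L_1+f^*D_Z$ is pseudo-effective. Then $L_1$ is pseudo-effective, and $\sigma_v(L_1)\leq\sigma_v(L_1+f^*D_Z)$ for all $v$.
\end{lem}
\begin{proof}
By \eqref{eq: higher} and Lemma \ref{lem: sigma}(3), we may pass to a higher model and assume that $v=\ord_P$ for a prime divisor $P$ on $Y$. Put $\sigma:=\sigma_P(L_1+f^*D_Z)$. Fix an ample divisor $H$ on $Y$ and a rational number $\epsilon>0$, and let $L:=L_1+\epsilon H$. By Lemma \ref{lem: sigma}(1), for some sufficiently divisible $k$ there is a section
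$$0\neq u\in H^0(k(L+f^*D_Z))\quad\text{with}\quad\ord_Pu\leq k(\sigma+\epsilon).$$

Let $H_Z$ be very ample on $Z$, and put $\Theta:=\Omega+(\dim Z+1)H_Z$. Fix $m$. Apply Lemma \ref{lem: power}(1) with $M+\epsilon H$ in place of $M$, and add a general member of the semi-ample part to $\Delta_1$. By Theorem \ref{thm: lc pairs}(4), the sheaf
$$g_*\Oo_V\Big(kl\Big(\sum_ip_i^*L+g^*\Theta\Big)\Big)$$
is generated by global sections $\psi_j$ for some $l>0$.

Choose an affine neighborhood $U$ of the generic point of $f(P)$ on which $kD_Z$ and $\Theta$ are trivial. Over $U$ we can write $\prod_ip_i^*u^l=\sum_j(g^*a_j)\psi_j$ with $a_j\in\Oo_Z(U)$. Pulling back by $\delta$ gives $u^{ml}=\sum_j(f^*a_j)\delta^*\psi_j$. Hence some
$$\delta^*\psi_j\in H^0(kl(mL+f^*\Theta))$$
is non-zero and vanishes to order at most $ml\ord_Pu$ along $P$. So $L_1+\epsilon H+\frac1mf^*\Theta$ is pseudo-effective, and its $\sigma_P$ is at most $\sigma+\epsilon$. The divisor $\Theta$ does not depend on $m$ or $\epsilon$. We conclude by letting $m\to\infty$ and $\epsilon\to0$.
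\end{proof}

\begin{lem}\label{lem: monotone}
Notation and conditions as in Set-up \ref{setup}. Let $0\leq t<s\leq1$ be rational numbers, and assume that $L_t$ is pseudo-effective. Then $L_s$ is pseudo-effective, and
$$N_\sigma(L_s)\leq N_\sigma(L_t)+(s-t)G.$$
\end{lem}
\begin{proof}
By \eqref{eq: Ls}, $L_1+(1-t)f^*\Omega=L_t+(1-t)G$. So the case $s=1$ follows from Lemma \ref{lem: positivity}. The general case follows by convexity, as $L_s=\frac{1-s}{1-t}L_t+\frac{s-t}{1-t}L_1$.
\end{proof}

\subsection{Restriction to the diagonal}

\begin{thm}\label{thm: diagonal}
Notation and conditions as in Set-up \ref{setup}. Let $s=1-\frac1m$ for a positive integer $m$. If $L_s$ is pseudo-effective, then it is good.
\end{thm}
\begin{proof}
We use Construction \ref{cons: power}. Let $\pi:W\to V$ be a log resolution of $(V,\Sigma_V)$ which is an isomorphism over $V^\circ$ \cite{Sza94}. Write
$$K_W+\Delta_W=\pi^*(K_V+\Delta_2)+N,$$
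where $\Delta_W$ and $N$ are effective and have no common component. By Lemma \ref{lem: power}(2), $(W,\Delta_W)$ is lc and
$$D:=\pi^*\sum_ip_i^*L_s+N\sim_{\Qq}K_W+\Delta_W+\pi^*M_V.$$
Since $D$ is pseudo-effective, it is good by Lemma \ref{lem: good}(3).

\medskip

\noindent\textbf{Step 1.} We show that $R(L_s)$ is finitely generated.

We have $N=0$ over $V^\circ$. So a section of $kD$ pulls back under $\delta$ to a section of $kmL_s$ on $\delta^{-1}(V^\circ)$. By Lemma \ref{lem: power}(3) and the normality of $Y$, this section extends to $Y$. We obtain a homomorphism of graded rings
$$\rho:R(D)\to R(mL_s).$$
Its image $R'$ is finitely generated, because $R(D)$ is. Each homogeneous $u\in R(mL_s)$ satisfies $u^m=\rho(\prod_ip_i^*u)\in R'$. Thus the domain $R(mL_s)$ is integral over $R'$. Its fraction field is finitely generated over $\mathbb C$, hence finite over that of $R'$. By finiteness of integral closure, $R(mL_s)$ is a finite $R'$-module.

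\medskip

\noindent\textbf{Step 2.} Let $P$ be a prime divisor on $Y$, and let $k$ be a sufficiently divisible integer as in the definition of goodness for $D$. We show that $|kmL_s|\neq\emptyset$ and $\ord_P(|kmL_s|)=km\,\sigma_P(L_s)$.

Let $x\in V^\circ$ be the image under $\delta$ of the generic point of $P$. Choose regular parameters $z_0,z_1,\dots,z_e$ of $\Oo_{V,x}$ such that $z_1,\dots,z_e$ define $\delta(Y)$. Then $\delta^*z_0$ defines $P$. Fix an integer $j>\max\{1,km\,\sigma_P(L_s)\}$. Let $w$ be the monomial valuation with $w(z_0)=1$ and $w(z_1)=\dots=w(z_e)=j$. Every $\psi\in\Oo_{V,x}$ is congruent modulo $(z_1,\dots,z_e)$ either to zero or to a unit times a power of $z_0$. Hence
\begin{equation}\label{eq: restriction}
\min\{w(\psi),j\}=\min\{\ord_P\delta^*\psi,j\}.
\end{equation}
Apply \eqref{eq: restriction} to the pullback under $p_i$ of a local equation of $P$. We see that $w$ restricts to $\ord_P$ along each $p_i$. As $w(N)=0$, Lemma \ref{lem: sigma}(1)(4) gives $\sigma_w(D)\leq m\,\sigma_P(L_s)$.

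Since $D$ is good, some $\psi\in H^0(kD)$ vanishes to order $k\sigma_w(D)<j$ along $w$. By \eqref{eq: restriction}, $\rho(\psi)\neq0$ and $\ord_P\rho(\psi)\leq km\,\sigma_P(L_s)$. The reverse inequality holds for every section.

\medskip

\noindent\textbf{Step 3.} Any valuation $v$ is given by a prime divisor on a higher model. Apply Step 2 on that model and use \eqref{eq: higher}. We get $v(|k_vL_s|)=k_v\sigma_v(L_s)$ for some $k_v>0$. By Step 1, there is an integer $k_0>0$ such that $k_0L_s$ is Cartier and $\bigoplus_lH^0(lk_0L_s)$ is generated in degree $l=1$. Then
$$k_v\,v(|k_0L_s|)=v(|k_0k_vL_s|)\leq k_0k_v\,\sigma_v(L_s).$$
So $v(|k_0L_s|)=k_0\sigma_v(L_s)$ for every $v$.
\end{proof}

\begin{thm}\label{thm: decomposition}
Notation and conditions as in Set-up \ref{setup}. Let $t\in[0,1)$ be rational, and assume that $L_t$ is pseudo-effective. Then $L_t$ is good. Moreover, after passing to a higher model, we can write
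\begin{equation}\label{eq: decomposition}
cL_t=K_Y+\Gamma+M+M_1+F,
\end{equation}
where $c\geq1$ is rational, $(Y,\Gamma)$ is an lc pair, $M_1$ is a semi-ample $\Qq$-divisor, and $0\leq F\leq N_\sigma(cL_t)$.
\end{thm}
\begin{proof}
Choose $m$ with $s:=1-\frac1m>t$. By Lemma \ref{lem: monotone} and Theorem \ref{thm: diagonal}, $L_s$ is good. By Lemma \ref{lem: good}(1) and \eqref{eq: higher}, after passing to a higher model we have $L_s=P_s+N_s$, where $P_s$ is a semi-ample $\Qq$-divisor and $N_s=N_\sigma(L_s)$. By Lemma \ref{lem: good}(2), it suffices to prove goodness of $L_t$ on this model.

Put $a:=\frac{t}{s-t}$ and $c:=1+a$. Since $L_s$ is an affine function of $s$, we have
$$cL_t=L_0+aL_s=K_Y+B^h+B^v+M+aP_s+aN_s.$$
So \eqref{eq: decomposition} holds with
$$\Gamma:=B^h+B^v+(aN_s\wedge tG),\qquad M_1:=aP_s,\qquad F:=aN_s-(aN_s\wedge tG).$$
As $B^v+tG\leq\Sigma^v$, we have $0\leq\Gamma\leq\Sigma_Y$. Hence $(Y,\Gamma)$ is lc. Lemma \ref{lem: monotone}, applied on the present model, gives $aN_s\leq aN_\sigma(L_t)+tG$. Therefore $0\leq F\leq aN_\sigma(L_t)\leq N_\sigma(cL_t)$.

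By Lemma \ref{lem: sigma}(5), $cL_t-F=K_Y+\Gamma+M+M_1$ is pseudo-effective. It is good by Lemma \ref{lem: good}(3). So $L_t$ is good by Lemma \ref{lem: good}(2).
\end{proof}

The next lemma will give termination. It includes the case $t=1$.

\begin{lem}\label{lem: linear}
Notation and conditions as in Set-up \ref{setup}. Let $t\in[0,1]$ be rational, and let $A$ be a semi-ample $\Qq$-divisor on $Y$ such that $L_t+A$ is pseudo-effective. Then there are rational numbers $0\leq\lambda_0<\dots<\lambda_r=1$ such that:
\begin{enumerate}
\item For $\lambda\in[0,1]$, the divisor $L_t+\lambda A$ is pseudo-effective if and only if $\lambda\geq\lambda_0$.
\item For every $v$, the function $\lambda\mapsto\sigma_v(L_t+\lambda A)$ is affine on each $(\lambda_i,\lambda_{i+1})$.
\end{enumerate}
\end{lem}
\begin{proof}
The set in (1) is a closed interval containing $1$, and the functions in (2) are convex. So it suffices to consider rational $\lambda$.

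\medskip

\noindent\textbf{Case 1.} $t<1$. Choose $k$ such that $kA$ is Cartier and base-point-free. Let $\pi:\widetilde Y=\mathbb P(\Oo_Y\oplus\Oo_Y(kA))\to Y$, with tautological divisor $\xi$ and the two standard sections $S_0,S_\infty$. The morphism $(\widetilde Y,\pi^*\Sigma_Y+S_0+S_\infty)\to(Z,\Sigma_Z)$ and the divisors
$$\pi^*B^h+S_0+S_\infty,\qquad\pi^*B^v,\qquad\pi^*M+\xi$$
satisfy Set-up \ref{setup}. Since $K_{\widetilde Y/Y}+S_0+S_\infty\sim0$, we have $\widetilde L_t\sim_{\Qq}\pi^*L_t+\xi$. By Theorem \ref{thm: decomposition}, the bigraded ring
$$R(\pi^*L_t+\xi)=\bigoplus_l\bigoplus_{0\leq j\leq l}H^0(Y,lL_t+jkA)$$
is finitely generated. Its support is thus a rational polyhedral cone. This cone has a finite rational subdivision such that, for every $v$, the function $D\mapsto\inf_l\frac1lv(|lD|)$ is linear on each piece (\cite[Theorem 4.1]{ELMNP06}, \cite[Theorem 3.5]{CL13}).

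Now apply Theorem \ref{thm: decomposition} with $M+\lambda A$ in place of $M$. It shows that $L_t+\lambda A$ lies in the support if and only if it is pseudo-effective, and that the function above then equals $\sigma_v$. This proves Case 1.

\medskip

\noindent\textbf{Case 2.} $t=1$. Choose an ample divisor $H_Z$ such that $\Omega+H_Z$ is ample. Consider
$$L_1+\lambda A\quad\text{and}\quad L_1+\lambda A+f^*(\Omega+H_Z)=K_Y+B^h+\Sigma^v+M+f^*H_Z+\lambda A.$$
Their difference is nef. By Lemma \ref{lem: positivity}, applied with $M+\lambda A$ in place of $M$, one is pseudo-effective if and only if the other is, and then they have the same $\sigma_v$ for all $v$. The second divisor is covered by Case 1, with $t=0$ and with $\Sigma^v$ and $M+f^*H_Z$ in place of $B^v$ and $M$.
\end{proof}

\section{Minimal model program}

\subsection{Reduction to lc pairs}

\begin{thm}\label{thm: reduction}
Let $\Aa=(X,\Ff,B,t)$ be an lc algebraically integrable adjoint foliated structure, let $A$ be a $\Qq$-divisor, and put $H:=K_{\Aa}+A$. Assume that either
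\begin{itemize}
\item $t<1$ and $A$ is semi-ample, or
\item $t=1$, $X$ is potentially lc, and $A$ is ample.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item If $H$ is pseudo-effective, then it is good.
\item Let $\phi:X\dashrightarrow X'$ be a weak lc model of $H$. Then there are an lc pair $(X',\Delta)$, a rational number $c\geq1$, and a $\Qq$-divisor $0\leq A'\leq\Delta$, such that
$$K_{X'}+\Delta\sim_{\Qq}c\,\phi_*H\qquad\text{and}\qquad A'\sim_{\Qq}\tfrac12\phi_*A.$$
\end{enumerate}
\end{thm}
\begin{proof}
We first write $H=K_{\mathfrak B}+A_1+\frac12A$, where $\mathfrak B$ is an lc algebraically integrable structure with parameter $\tau<1$ and $A_1$ is semi-ample. If $t<1$, take $\mathfrak B=\Aa$ and $A_1=\frac12A$. If $t=1$, choose an lc pair $(X,\Delta_0)$ and let
$$\mathfrak B:=(X,\Ff,\tau B+(1-\tau)\Delta_0,\tau),\qquad A_1:=\tfrac12A+(1-\tau)(K_{\Ff}+B-K_X-\Delta_0).$$
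Then $\mathfrak B$ is lc by linearity of discrepancies, and $A_1$ is ample for rational $\tau<1$ close to $1$.

Apply Construction \ref{cons: resolve} to $\mathfrak B$ and $A_1+\frac12A$. Part (1) follows from \eqref{eq: resolve}, Theorem \ref{thm: decomposition}, and Lemma \ref{lem: good}(2).

For (2), we may assume that the induced map $q:Y\to X'$ is a morphism and that \eqref{eq: decomposition} holds for $L_\tau$. Since $\phi$ is $H$-non-positive, \eqref{eq: higher} and \eqref{eq: resolve} give $L_\tau=q^*\phi_*H+E$, where $E\geq0$ is $q$-exceptional. As $\phi_*H$ is nef, $N_\sigma(L_\tau)=E$. Let $T_0,T_1,T_2$ be general members of $\frac12h^*A$, $h^*A_1$, and $M_1$. Then $(Y,\Gamma+T_0+T_1+T_2)$ is lc, and
$$c\,q^*\phi_*H\sim_{\Qq}K_Y+\Gamma+T_0+T_1+T_2-(cE-F).$$
Here $cE-F$ is effective and $q$-exceptional. Put $\Delta:=q_*(\Gamma+T_0+T_1+T_2)$ and $A':=q_*T_0$. Then $K_{X'}+\Delta\sim_{\Qq}c\,\phi_*H$, and the right-hand side of the last display equals $q^*(K_{X'}+\Delta)$. Hence $(X',\Delta)$ is lc.
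\end{proof}

\subsection{Construction and termination of the MMP}

\begin{thm}\label{thm: mmp}
Let $\Aa=(X,\Ff,B,t)$ be an lc algebraically integrable adjoint foliated structure. If $t=1$, assume that $X$ is potentially lc.
\begin{enumerate}
\item Every $K_{\Aa}$-negative extremal ray $R$ has a contraction. If it is birational, then the step $X\dashrightarrow X^+$ exists, the induced structure on $X^+$ is lc, and $X^+$ is potentially lc.
\item Some $K_{\Aa}$-MMP terminates with a minimal model or a Mori fiber space.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $H=K_{\Aa}+A$ be as in Theorem \ref{thm: cone}. Apply Theorem \ref{thm: reduction}(2) with $\phi$ the identity. The pair $(X,\Delta-A')$ is lc, and $K_X+\Delta-A'\sim_{\Qq}cH-\frac12A$ is negative on $R$. Theorem \ref{thm: lc pairs}(1) and the paragraph after that theorem give the contraction and the step, and show that $X^+$ is potentially lc. The step is $K_{\Aa}$-non-positive, so the induced structure is lc.

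(2) Let $n:=\dim X$, and fix an ample divisor $A$ such that $K_{\Aa}+A$ is ample. By \eqref{eq: resolve} and Lemma \ref{lem: sigma}(3), the conclusions of Lemma \ref{lem: linear} hold for the divisors $K_{\Aa}+\lambda A$. Let $\Lambda:=\{\lambda_0,\dots,\lambda_r\}$ be the resulting finite set.

We construct sequences of steps of a $K_{\Aa}$-MMP $\phi_j:X\dashrightarrow X_j$. Put $K_j:=(\phi_j)_*K_{\Aa}$, $A_j:=(\phi_j)_*A$, and
$$\nu_j:=\min\{\lambda\geq0\mid K_j+\lambda A_j\text{ is nef}\},\qquad\nu_{-1}:=1.$$
We require that:
\begin{itemize}
\item $\phi_j$ is $(K_{\Aa}+\lambda A)$-non-positive for all $\lambda\in[0,\nu_{j-1}]$.
\item $K_j+\nu_{j-1}A_j$ is nef, and $\nu_j<\nu_{j-1}$.
\end{itemize}
We start with the identity $\phi_0$. If $\nu_j=0$, then $X_j$ is a minimal model and we stop. Assume that $\nu_j>0$.

\medskip

\noindent\textbf{Step 1.} We show that $\nu_j\in\Lambda$.

The divisor $K_{\Aa}+\nu_jA$ is pseudo-effective. So if $\nu_j\notin\Lambda$, then $\nu_j$ lies in some $(\lambda_i,\lambda_{i+1})$. For $\lambda$ near $\nu_j$, Lemma \ref{lem: sigma}(3) shows that
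$$\sigma_v(K_{\Aa}+\lambda A)-\sigma_v(K_j+\lambda A_j)$$
is affine in $\lambda$. Thus $\sigma_v(K_j+\lambda A_j)$ is affine on a neighborhood of $\nu_j$ which does not depend on $v$. It vanishes on $[\nu_j,\nu_{j-1}]$, so it vanishes on that neighborhood. By Lemma \ref{lem: sigma}(2), this contradicts the minimality of $\nu_j$.

\medskip

\noindent\textbf{Step 2.} We construct $\phi_{j+1}$ or a Mori fiber space.

By Step 1, $\nu_j$ is rational. The map $\phi_j$ is a weak lc model of $K_{\Aa}+\nu_jA$. Put $H_j:=K_j+\nu_jA_j$, and let $\Delta,A',c$ be given by Theorem \ref{thm: reduction}(2). By Theorem \ref{thm: lc pairs}(2), $H_j$ is semi-ample. Choose $k$ such that $kH_j$ is Cartier. Let $\Delta'$ be the sum of $\Delta-A'$ and a general member of $2nkH_j$. Then $(X_j,\Delta')$ is lc, and
\begin{equation}\label{eq: stage}
K_{X_j}+\Delta'\sim_{\Qq}\tfrac12K_j+\big(c+2nk-\tfrac12\big)H_j.
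\end{equation}
Run a terminating $(K_{X_j}+\Delta')$-MMP, using Theorem \ref{thm: lc pairs}(3). Its first ray is negative for $K_{X_j}+\Delta-A'$. By the length bound in Theorem \ref{thm: lc pairs}(1), this ray must be $H_j$-trivial. So $kH_j$ remains Cartier and nef after the first step, and the same argument applies to all later rays.

By \eqref{eq: stage}, this MMP is therefore an $H_j$-trivial $K_j$-MMP. In particular it is $(K_j+\lambda A_j)$-non-positive for $\lambda\in[0,\nu_j]$. If it ends with a Mori fiber space, we stop. Otherwise it ends on a variety $X_{j+1}$ where the transform of \eqref{eq: stage} is nef. That divisor is a positive multiple of $K_{j+1}+\lambda A_{j+1}$ with $0<\lambda<\nu_j$. So $\nu_{j+1}<\nu_j$, as required.

\medskip

The positive numbers $\nu_j$ decrease strictly and belong to the finite set $\Lambda$. Hence the construction stops.
\end{proof}

\section{A ray without a contraction}\label{sec: example}

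\begin{cons}\label{cons: example}
Let $Z$ be a smooth curve of genus $2$. Put $T:=\operatorname{Pic}^0(Z)$ and $S:=T\times Z$, with projection $p:S\to T$. Let $\mathfrak m\subset\Oo_T$ be the ideal of the origin. Let $\mathcal L$ be the tensor product of a Poincar\'e bundle on $S$, the pullback of $\omega_Z$, and the pullback of a sufficiently ample line bundle on $T$. We may assume that $\mathcal L$ is ample and that $H^2(T,p_*\mathcal L)=0$.

The largest subscheme of $T$ over which the Poincar\'e bundle is trivial is the reduced origin. So relative duality gives $R^1p_*\mathcal L\cong\Oo_T/\mathfrak m$. For degree reasons, $R^1p_*\mathcal L^{j}=0$ when $j\geq2$. By the Leray spectral sequence, a generator of $R^1p_*\mathcal L$ lifts to a class $e\in H^1(S,\mathcal L)$. It defines an extension
$$0\to\mathcal L\to\mathcal V\to\Oo_S\to0.$$
As $R^1p_*$ commutes with base change, this extension does not split on $\{0\}\times Z$.

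Let $\pi:W=\mathbb P(\mathcal V)\to S$ be the bundle of rank one quotients, with tautological divisor $\xi$. Let $L$ be a divisor of $\pi^*\mathcal L$, and let $D\cong S$ be the section given by $\mathcal V\to\Oo_S$. Then
$$\xi\sim D+L,\qquad\xi|_D\sim0,\qquad K_{W/Z}\sim-2\xi+L.$$
The divisor $\xi+L$ is ample, since $\mathcal V\otimes\mathcal L$ is an extension of ample line bundles. Let $W_0$ be the fiber of $W\to T$ over the origin, and let $Z_0:=D\cap W_0$.

Let $b:X'\to W$ be the blow-up of $Z_0$. Its exceptional divisor $C$ is a $\mathbb P^2$-bundle over $Z_0$. The strict transform $D'$ of $D$ is $T'\times Z$, where $T'$ is the blow-up of $T$ at the origin. We put $N_k:=kb^*\xi-C$.
\end{cons}

\begin{lem}\label{lem: example}
Notation and conditions as in Construction \ref{cons: example}.
\begin{enumerate}
\item For $k\geq1$, every section of $k\xi|_{W_0}$ vanishes on $Z_0$. Every curve in $W_0$ meets $Z_0$.
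\item $N_1$ and $N_2$ are semi-ample over $T$.
\item The contraction $h:X'\to X$ over $T$ defined by $N_2$ contracts exactly the fibers of $D'\to T'$. We have $N_k\sim_{\Qq}h^*\bar N_k$ for $k\in\{1,2\}$, where $\bar N_k$ is $\Qq$-Cartier.
\end{enumerate}
\end{lem}
\begin{proof}
The kernel $\mathcal K$ of $\Sym^k\mathcal V\to\Oo_S$ has a filtration with quotients $\mathcal L,\dots,\mathcal L^k$. So the surjection $\mathcal K\to\mathcal L$ induces an isomorphism on $R^1p_*$. The connecting map $\Oo_T\to R^1p_*\mathcal K\cong\Oo_T/\mathfrak m$ sends $1$ to $ke$. Therefore
\begin{equation}\label{eq: image}
\operatorname{im}(p_*\Sym^k\mathcal V\to\Oo_T)=\mathfrak m.
\end{equation}
The same computation on $\{0\}\times Z$ gives the first assertion of (1). A curve in the ruled surface $W_0$ which misses $Z_0$ has trivial restriction to $Z_0$. It is then linearly equivalent to $k\xi|_{W_0}$ for some $k\geq1$, which is impossible. This proves (1).

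By \eqref{eq: image}, locally over $T$, the sections of $k\xi$ vanish on $Z_0$ and generate the ideal of $Z_0$ in $D$. Hence $N_k$ has no base point over $T$ on $D'$. On the other hand,
$$N_1\sim D'+b^*L,\qquad N_2\sim D'+b^*(\xi+L),$$
so their stable base loci are contained in $D'$. This proves (2).

Let $\gamma$ be a curve in a fiber of $X'\to T$ with $N_2\cdot\gamma=0$. If $\gamma\not\subset D'$, then $b$ contracts $\gamma$, as $\xi+L$ is ample. This is impossible since $N_2$ is $b$-ample. So $\gamma\subset D'$. On $D'$, both $N_1$ and $N_2$ are the pullback of minus the exceptional curve of $T'$, which is ample over $T$. This proves the first assertion of (3). It also shows that the morphism defined by $N_1$ over $T$ factors through $h$, which gives the second.
\end{proof}

\begin{lem}\label{lem: example lc}
Notation and conditions as in Lemma \ref{lem: example}. Let $\Ff$ be the foliation on $X$ induced by $X\dashrightarrow Z$. Then $K_{\Ff}\sim_{\Qq}-\bar N_1$, and $\Ff$ is lc.
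\end{lem}
\begin{proof}
Both $X'$ and $D'$ are smooth over $Z$. So the induced foliation $\Ff'$ on $X'$ has $K_{\Ff'}=K_{X'/Z}$, and $(X',\Ff',D')$ is lc by \cite[Lemma 3.1]{ACSS21}. We compute
$$K_{\Ff'}+D'\sim b^*(-2\xi+L)+2C+b^*(\xi-L)-C=-N_1.$$
By Lemma \ref{lem: example}(3), $K_{\Ff}\sim_{\Qq}-\bar N_1$ is $\Qq$-Cartier and $h^*K_{\Ff}=K_{\Ff'}+D'$. Hence $\Ff$ is lc.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm: main pair}]
Apply Theorem \ref{thm: reduction}(2) with $\phi$ the identity. For the last assertion, take $A$ sufficiently ample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main afs}]
If $K_{\Aa}$ is not pseudo-effective, then (1) is trivial. Otherwise (1) follows from Theorem \ref{thm: reduction}(1) with $A=0$ and Lemma \ref{lem: good}(1). Theorem \ref{thm: mmp} gives (2) and a terminating MMP. Its output is lc, so a minimal model obtained in this way is good by (1).
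\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main foliation}]
Part (1) follows in the same way from Theorem \ref{thm: reduction}(1) and Lemma \ref{lem: good}(1). Parts (2) and (3) are the case $t=1$ of Theorem \ref{thm: mmp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main example}]
Let $X$ and $\Ff$ be as in Lemma \ref{lem: example lc}.

(1) Choose an ample divisor $A_T$ on $T$ such that $A:=\bar N_2+A_T$ is ample, where we omit pullbacks from $T$. Then
$$h^*(K_{\Ff}+A)\sim_{\Qq}b^*(\xi+A_T).$$
Since $\xi\sim D+L$ and $\xi|_D\sim0$, the divisor $\xi$ is nef and $\xi^4=\xi\cdot L^3>0$. Thus $K_{\Ff}+A$ is nef and big. By Lemma \ref{lem: example}(1), all sections of all multiples of $\xi+A_T$ vanish on $Z_0$. So $K_{\Ff}+A$ is not semi-ample. Its section ring is not finitely generated by \cite[Theorem 2.3.15]{Laz04}.

(2) Let $\ell$ be a line in a fiber of $C\to Z_0$. Let $\ell'$ be the strict transform of a fiber of $\pi$ which meets $Z_0$. Neither is contracted by $h$, and
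$$K_{\Ff}\cdot h_*\ell=-1,\qquad K_{\Ff}\cdot h_*\ell'=0.$$
The morphism $h$ is an isomorphism off $D'$, and $T'\to h(D')$ is bijective. So every rational curve on $X$ is the image of a rational curve on $X'$. As $S$ contains no rational curve, the latter lies in a fiber of $X'\to S$. Its class is therefore a non-negative combination of $\ell$ and $\ell'$. A $K_{\Ff}$-negative extremal ray exists because $K_{\Ff}$ is not nef. By Theorem \ref{thm: cone} and extremality, any such ray is $R:=\Rr_{\geq0}[h_*\ell]$.

Suppose that $\varphi:X\to X_R$ is a morphism to a projective variety which contracts exactly the curves in $R$. Then $\varphi\circ h$ contracts the fibers of $C\to Z_0$. It also contracts a section of $C\to Z_0$ contained in $D'$, since $h$ does. Hence it factors through a morphism $\psi:W\to X_R$ such that $\psi(Z_0)$ is a point. Since $[h_*\ell']\notin R$, the morphism $\psi$ is not constant on $W_0$. A general hyperplane section of $X_R$ now pulls back to a curve in $W_0$ which misses $Z_0$. This contradicts Lemma \ref{lem: example}(1).
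\end{proof}

\end{document}
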